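\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{cns}[equation]{Construction}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\define}[1]{\emph{\textbf{#1}}}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathscr H}
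\newcommand{\fS}{\mathfrak S}
\newcommand{\bK}{\mathbf K}
\newcommand{\bV}{\mathbf V}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\bch}{\mathbf{ch}}
\newcommand{\hK}{\widehat K}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ctsr}{\mathbin{\widehat\otimes}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\KCS}{KCS}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}

\title{Noncommutative Twisted Differential $K$-theory in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the noncommutative differential $K_0$-group of Park, Parzygnat, Redden, and Stoffel to all degrees and to twisted differential graded algebras. The construction is purely algebraic. For every manifold, compact or not, and every gerbe with connection, torsion or not, we exhibit a unital twisted differential graded algebra whose groups are the twisted differential $K$-groups of the manifold in all degrees. For the smooth functions on a compact manifold, and more generally for Azumaya algebras, we recover both the even and the odd group from degrees zero and one, and we show that the comparison fails in every higher degree. All the groups fit into hexagon diagrams.
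\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Differential $K$-theory refines a $K$-theory class on a manifold by a differential form representing its Chern character. Its twisted version, in which the manifold carries a gerbe with connection, is the expected home of Ramond--Ramond fields in the presence of a $B$-field. Homotopy-theoretic definitions were given by Hopkins and Singer \cite{HS} and, with twists, by Bunke and Nikolaus \cite{BN}. There are geometric models of the even and odd untwisted groups \cite{FL,TWZ,HMSV}, of the even group for torsion twists \cite{Pa}, and of the theory for general twists \cite{CMW,GL,HL}. These models are built from bundles, operators, or smooth maps on the manifold.

Park, Parzygnat, Redden, and Stoffel \cite{PPRS} gave an algebraic model. To a unital algebra $A$ and a differential graded algebra (DGA) with degree zero part $A$ they attach a group $\hK_0$. Its cycles are projective modules with connection, together with forms in the abelianization of the DGA. Their main theorem identifies this group with $\hK^0(X)$ when $X$ is a compact manifold and the DGA is its de~Rham complex. That theorem concerns a single degree and the trivial twist, and their introduction points out the need for a noncommutative twisted theory.

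Here we construct such a theory and prove the comparison theorem with no restriction on the degree, the gerbe, or the manifold. A \emph{twisted DGA} is a curved DGA in which the Bianchi identity may fail. The defect is automatically a closed central $3$-form. We define groups $\hK_n(\Om)$, $n\ge0$, for every twisted DGA $\Om$, by means of modules with connection over algebras of polynomial loops. For an ordinary DGA and $n=0$ this is the construction of \cite{PPRS}. Our main result, Theorem~\ref{thm:main}, attaches to every manifold $X$ with a twist $\tau$ a unital twisted DGA $\cE(X,\tau)$ and gives natural isomorphisms
\[
\cE(X,\tau)_{\ab}\cong\Om^\bullet_{\dR}(X),\qquad
\hK_n\big(\cE(X,\tau)\big)\cong\hK^{-n}(X,\tau)\quad\text{for all }n\ge0.
\]
By periodicity these are all the twisted differential $K$-groups. As in \cite{PPRS}, the left-hand sides are formed from the bare algebraic structure, without any topology, completion, or chosen trace.

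The algebra $\cE(X,\tau)$ has infinite rank over $C^\infty(X)$, so it is natural to ask how much $C^\infty(X)$ itself sees. Theorem~\ref{thm:finite} answers this for compact $X$ and all Azumaya algebras. The cycle map is an isomorphism in degree $0$. In degree $1$ it is an isomorphism on an algebraically defined direct summand, with complement $C^\infty(X)$. In degrees $n\ge2$ it is never an isomorphism. In particular, the de~Rham DGA used in \cite{PPRS} also yields odd differential $K$-theory.

Several ingredients come from earlier work. The twisted Chern form is an abstract version of the one of Mathai and Stevenson \cite{MS}, which builds on Gorokhovsky \cite{Go} and extends Karoubi's \cite{Ka}. The closest geometric relative of our degree zero cycles is the trace-class gerbe module model of Han and Li \cite[Section 4.3.1]{HL}. Polynomial loops go back to Karoubi and Villamayor \cite{KV}, and we pass from polynomial to smooth loops by a theorem of Corti\~nas and Thom \cite{CT}. Our computation of $\cE(X,\tau)_{\ab}$ is a version, for smooth families, of Anderson's theorem on commutators in Schatten ideals \cite{An}. The cycle map in degree zero is obtained by adapting a method of Bunke, Nikolaus, and V\"olkl \cite{BNV} to twists.

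Section~\ref{sec:prelim} reviews twisted differential $K$-theory and the results we quote from algebraic $K$-theory. Section~\ref{sec:kcs} introduces twisted DGAs and their transgression forms. Section~\ref{sec:main} contains the construction, the two comparison theorems, and the hexagon diagram. Appendix~\ref{sec:app} proves a uniqueness statement for the twisted Chern character, on which the cycle map rests.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth, second countable, finite-dimensional, and without boundary. Differential forms are complex-valued, as in \cite{PPRS}, and $\Om_{[n]}(X)$ denotes the forms whose degree has the parity of $n$. Algebras need not be unital. They are defined over a field $\K\supseteq\Q$, which is $\C$ whenever manifolds or operators appear. We write $A^+=A\oplus\K$, and $GL_N(A)$ for the group of invertible matrices over $A^+$ congruent to $1$ modulo $A$.

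\subsection{Review of twisted differential $K$-theory}

\begin{dfn}
Let $\sH$ be a separable Hilbert space of dimension $1\le r\le\infty$, and give $PU=PU(\sH)$ the norm topology. A \define{twist} $\tau$ of rank $r$ on $X$ consists of a smooth principal $PU$-bundle $P$, a connection on $P$, and a $2$-form $\si$ with values in $P\times_{PU}\mathfrak u(\sH)$ that lifts the curvature. The rank is infinite unless we say otherwise.
\end{dfn}

Let $\cB=\cB(X,\tau)$ be the graded algebra of smooth forms with values in the associated bundle of bounded operators. Let $\cN=\cN(X,\tau)$ be the ideal of smooth forms with values in the associated bundle whose fibre is the Banach algebra $\fS_1$ of trace-class operators. The fibrewise trace is $\Tr:\cN\to\Om^\bullet_{\dR}(X)$. The covariant derivative satisfies $\na^2=[\si,\cdot\,]$. The form $H=\na\si$ is scalar and closed, and $H/2\pi i$ represents the Dixmier--Douady class of $P$ up to sign \cite{MS}. Every class in $H^3(X;\Z)$ occurs, and any imaginary $2$-form can be added to $\si$. Hence every gerbe with connection is equivalent to the lifting gerbe of a twist.

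Let $\cC$ be the category of pairs $(X,\tau)$ and of bundle maps preserving the connection and $\si$. We keep the letter $\tau$ for pullbacks along projections. There are two homotopy invariant sheaves of spectra on $\cC$.
\begin{itemize}
\item $\bK(X,\tau)$ is the homotopy limit, over compact $Y\subseteq X$, of the topological $K$-theory spectra of the $C^*$-algebras of sections over $Y$ of the associated bundle $\mathfrak K_P$ of compact operators. Its homotopy groups are the twisted $K$-groups $K^{-n}(X,\tau)$ \cite{Ro,AS}.
\item $\DR(X,\tau)$ is the Eilenberg--Mac~Lane spectrum of $(\Om^\bullet_{\dR}(X)[u^{\pm1}],d-uH)$, where $u$ has degree $-2$. Setting $u=1$ identifies the part of degree $-n$ with $\Om_{[n]}(X)$, and the differential with $d_H=d-H$.
\end{itemize}
Up to homotopy there is exactly one map $\bch:\bK\to\DR$ that sends a rank one projection over a point to $1$; see Proposition~\ref{prp:unique}. This is the twisted Chern character. The usual normalization is obtained by rescaling $u$.

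\begin{dfn}[cf.\ \cite{HS,BN}]
Let $Z^{-n}$ be the Eilenberg--Mac~Lane spectrum of the group of $d_H$-closed forms in $\Om_{[n]}(X)$. The \define{twisted differential $K$-group} $\hK^{-n}(X,\tau)$ is $\pi_n$ of the homotopy pullback of
\[
\bK(X,\tau)\xrightarrow{\ \bch\ }\DR(X,\tau)\longleftarrow\Sigma^nZ^{-n}.
\]
\end{dfn}

The two projections give maps $I$ and $R$ with $[R(y)]=\bch\, I(y)$. There is a natural exact sequence
\begin{equation}\label{eq:geomseq}
K^{-n-1}(X,\tau)\xrightarrow{\bch}\Om_{[n+1]}(X)/\im d_H\xrightarrow{a}\hK^{-n}(X,\tau)\xrightarrow{I}K^{-n}(X,\tau)\to0
\end{equation}
with $R\circ a=d_H$.

Let $\kappa$ be integration over $[0,1]$ of forms on $\R\times X$, with $dt$ written on the left. Then $\kappa d_H+d_H\kappa=\mathrm{ev}_1-\mathrm{ev}_0$. By \eqref{eq:geomseq}, any $y\in\hK^{-n}(\R\times X,\tau)$ is a pullback from $X$ plus some $a(\eta)$. This gives the homotopy formula
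\begin{equation}\label{eq:htpy}
y(1)-y(0)=a\big(\kappa R(y)\big).
\end{equation}

For $G=\bK$ or $\DR$ we have $G(X\times S^1,\tau)\simeq G(X,\tau)^{S^1}$, and we may evaluate on the fundamental class of $S^1=\R/\Z$. For $\DR$ the equivalence is the de~Rham map, so this operation is fibre integration, with $dt$ written on the right. It preserves closed forms. We obtain a natural map
\[
\textstyle\int:\hK^{-n}(X\times S^1,\tau)\to\hK^{-n-1}(X,\tau)
\]
compatible with $I$, $R$, and $a$.

The next lemma is in \cite[Section 4]{MS} for compact $X$. Put $e_N=1_N\oplus0_N$.

\begin{lem}\label{lem:K0}
For every $(X,\tau)$, the map $K_0(\cN_0)\to K^0(X,\tau)$ is an isomorphism.
\end{lem}

\begin{proof}
We use the standard description of $K^0(X,\tau)$ by restricted Grassmannians. For each $N\ge1$, the map $p\mapsto[p]-[e_N]$ identifies it with the set of homotopy classes of continuous idempotent sections $p\equiv e_N$ of $M_{2N}(\mathfrak K_P^+)$. Likewise, every element of $K_0(\cN_0)$ is of the form $[p]-[e_N]$ with $p\equiv e_N$ modulo $\cN_0$.

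A partition of unity approximates a continuous idempotent section, within any positive continuous tolerance, by an element of $e_N+M_{2N}(\cN_0)$. Holomorphic functional calculus turns this element into a homotopic idempotent. This proves surjectivity. The same argument on $X\times[0,1]$ replaces a continuous homotopy between idempotents over $\cN_0^+$ by a smooth trace-class homotopy $p_s$. The solution of $\dot g_s=[\dot p_s,p_s]g_s$, $g_0=1$, lies in $GL_{2N}(\cN_0)$ and conjugates $p_0$ to $p_s$. This proves injectivity.
\end{proof}

\subsection{Review of polynomial homotopy $K$-theory}\label{sec:KV}

Put $LA=t(1-t)A[t]$. The \define{Karoubi--Villamayor groups} \cite{KV} are $KV_0(A)=K_0(A)$,
\[
KV_1(A)=GL(A)/\{g(1):g\in GL(A[t]),\ g(0)=1\},\qquad KV_{n+1}(A)=KV_1(L^nA).
\]
Fix $w\in SL_2(\Q[t])$ with $w(0)=1$ and $w(1)=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let it act on $N\times N$ blocks. For $g\in GL_N(A)$ set
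\begin{equation}\label{eq:clutch}
\tilde g=(g\oplus1)\,w\,(g^{-1}\oplus1)\,w^{-1}\in GL_{2N}(A[t]),\qquad p_g=\tilde g\,e_N\,\tilde g^{-1}.
\end{equation}
Then $\tilde g(0)=1$ and $\tilde g(1)=g\oplus g^{-1}$, so $p_g$ is an idempotent over $(LA)^+$. The excision sequence of $LA\to tA[t]\to A$ shows that $g\mapsto[e_N]-[p_g]$ identifies $KV_1(A)$ with the kernel of $K_0(LA)\to K_0(tA[t])$; see \cite[Section 4]{Co}. In this way we regard
\[
KV_n(A)\subseteq K_0(L^nA)\qquad(n\ge0).
\]

We need the following facts about homotopy $K$-theory $KH$ and infinitesimal $K$-theory $K^{\inf}$. An algebra $B$ is \define{$F$-regular}, for a functor $F$, if $F(B)\to F(B[t_1,\dots,t_m])$ is an isomorphism for all $m$. We write $\ctsr$ for the completed projective tensor product.

\begin{thm}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item \cite{We,Co2,Co} The functors $KH_*$ and $K^{\inf}_*$ send extensions of algebras to long exact sequences and vanish on nilpotent algebras. Every algebra is $KH_*$-regular. The functor $K_0$ is split exact.
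\item \cite[Section 2.2]{Co} All three functors are matrix stable. Hence, if $B$ is an ideal in a ring containing $v,v'$ with $v'v=1$, they send the endomorphism $b\mapsto vbv'$ of $B$ to the identity.
\item \cite[Section 3]{CT} A $K^{\inf}_*$-regular algebra $B$ is $K_0$-regular and satisfies $K_0(B)=KH_0(B)$.
\item \cite[Theorem 6.2.1]{CT} For every Fr\'echet algebra $B$, the algebra $B\ctsr\fS_1$ is $K^{\inf}_*$-regular. The functor $B\mapsto KH_*(B\ctsr\fS_1)$ is invariant under smooth homotopies.
\end{enumerate}
\end{thm}

By (1), $K^{\inf}_*$-regularity passes from $B$ to $B^2$, and also to $LB=\ker(B[t]\to B\times B)$. Together with (3) this gives
\begin{equation}\label{eq:regular}
KV_n(B)=K_0(L^nB)=KH_0(L^nB)\cong KH_n(B)\qquad\text{if $B$ is $K^{\inf}_*$-regular.}
\end{equation}

\section{Twisted Karoubi--Chern--Simons transgression forms}\label{sec:kcs}

In this section we extend the transgression formulas of \cite[Section 3]{PPRS} to the twisted setting. Gradings are nonnegative, and commutators and tensor products are graded.

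\subsection{Twisted differential graded algebras}

\begin{dfn}
A \define{unital twisted DGA} is a unital graded algebra with a derivation $\na$ of degree one and an element $\si$ of degree two such that $\na^2=[\si,\cdot\,]$. We put $H=\na\si$. A \define{twisted DGA} $\Om$ is a $\na$-stable graded ideal in a unital one. It lies \define{on top of} $A=\Om_0$.
\end{dfn}

Computing $\na^3$ in two ways shows that $H$ is central, so $H^2=0$. Also $\na H=[\si,\si]=0$. A DGA is the case $\si=0$. The algebras $\cB$ and $\cN$ are twisted DGAs.

\begin{dfn}
A \define{trace} on $\Om$ is a surjection $\tr:\Om\to T$ of graded vector spaces whose kernel contains $[\Om,\Om]+[\si,\Om]$ and is stable under $\na$ and under multiplication by $H$. Unless another trace is specified, a unital $\Om$ carries the abelianization $T=\Om_{\ab}=\Om/[\Om,\Om]$.

A \define{morphism} of twisted DGAs with trace is a homomorphism of graded algebras, not necessarily unital, which commutes with $\na$ and with left and right multiplication by $\si$, and which descends to the targets of the traces.
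\end{dfn}

The derivation $\na$ induces a differential $d$ on $T$, and $d_H=d-H$ has square zero. Put $T_{[n]}=\prod_{k\equiv n\,(2)}T_k$, and let $H^{\tw}_{[n]}$ be the homology of $d_H$ at $T_{[n]}$. We use products in place of the sums of \cite{PPRS} so that total Chern forms make sense when $T$ is unbounded. In our comparison theorems $T$ is bounded.

\begin{cns}\label{cns:three}
Let $\Om$ be a twisted DGA with trace, and let $\La=\K[t]\oplus\K[t]dt$.
\begin{enumerate}
\item Let $W$ be the free graded commutative algebra on symbols $\si$ and $H$, with $\na\si=H$ and $\na H=0$. It acts on both sides of $\Om$ through the elements of the same names. The \define{unitalization} $\Om^+=\Om\oplus W$ is a unital twisted DGA on top of $A^+$. We extend $\tr$ by zero on $W$.
\item The \define{path algebra} is $\La\otimes\Om$, with trace $\mathrm{id}\otimes\tr$. Integration over $[0,1]$ defines $\kappa:\La\otimes T\to T$. Since $\kappa$ anticommutes with $H$, we have $\kappa d_H+d_H\kappa=\mathrm{ev}_1-\mathrm{ev}_0$.
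\item The \define{loop algebra} is the ideal
\[
L\Om=\Om\otimes\big(t(1-t)\K[t]\oplus\K[t]dt\big)\subseteq\Om^+\otimes\La .
\]
It lies on top of $LA$. Its trace is $\om\otimes\lambda\mapsto\tr(\om)\int_0^1\lambda$, where the integral of a $0$-form is zero. The target is $T$ with degrees raised by one, and the induced operators $d$ and $H$ are the original ones.
\end{enumerate}
\end{cns}

\subsection{Chern forms and Chern--Simons forms}

In this subsection $\Om$ is unital. Modules are finitely generated projective right modules.

\begin{dfn}
A \define{connection} on an $A$-module $M$ is a linear map $D:M\to M\otimes_A\Om_1$ with $D(ma)=D(m)a+m\otimes\na a$. It extends to $M\otimes_A\Om$ by the Leibniz rule. Its \define{curvature} and \define{Chern form} are
\[
F_D(\xi)=D^2\xi+\xi\si,\qquad \ch(D)=\tr e^{F_D}\in T_{[0]}.
\]
\end{dfn}

Since $D^2(m\om)=D^2(m)\om+m[\si,\om]$, the operator $F_D$ is $\Om$-linear, so its powers have traces. If $M=pA^N$, the connections on $M$ are the operators $p\na+\alpha$ with $\alpha\in pM_N(\Om_1)p$.

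Given connections $D_0,D_1$ on $M$, let $\widetilde D$ be the connection on $M[t]$, relative to $\La\otimes\Om$, that equals $(1-t)D_0+tD_1$ on $M$. The \define{Karoubi--Chern--Simons form} is
\[
\KCS(D_0,D_1)=\kappa\ch(\widetilde D)\in T_{[1]}/\im d_H.
\]

\begin{lem}\label{lem:kcs}
The forms $\ch$ and $\KCS$ are natural, additive for direct sums, and invariant under isomorphisms of modules. Moreover:
\begin{enumerate}
\item $d_H\ch(D)=0$;
\item $d_H\KCS(D_0,D_1)=\ch(D_1)-\ch(D_0)$;
\item $\KCS(D_0,D_2)=\KCS(D_0,D_1)+\KCS(D_1,D_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence follows from the corresponding properties of the trace.

For $D=p\na+\alpha$ and $S=pSp\in M_N(\Om)$ we have $[D,S]=p(\na S)p+[\alpha,S]$ and $(1-p)(\na S)(1-p)=0$. Hence $\tr[D,S]=d\tr S$. Next,
\[
[D,F_D]\xi=D(\xi\si)-D(\xi)\si=(-1)^{|\xi|}\xi H=H\xi .
\]
As $H$ is central, $[D,e^{F_D}]=He^{F_D}$, which gives (1).

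Applying $\kappa d_H+d_H\kappa$ to $\ch(\widetilde D)$ gives (2). For (3), tensor $\Om$ with the polynomial forms on the $2$-simplex and consider the connection $t_0D_0+t_1D_1+t_2D_2$. Its Chern form is $d_H$-closed by (1). By Stokes' formula, its integral over the boundary of the simplex is $d_H$-exact.
\end{proof}

For an invertible matrix $g$ over $A$ we have $g^*\na=\na+g^{-1}\na g$. The \define{odd Chern form}
\[
\cs(g)=\kappa\ch(\na+t\,g^{-1}\na g)\in T_{[1]}
\]
represents $\KCS(\na,g^*\na)$. It is $d_H$-closed, and its component of degree one is $\tr(g^{-1}\na g)$. For nonunital $\Om$ we compute it in $\Om^+$.

\section{Noncommutative twisted differential $K$-theory}\label{sec:main}

We first construct the groups $\hK_n$. We then compare them with the groups of a manifold, in infinite and in finite rank, and end with the hexagon diagram.

\subsection{The groups $\hK_n$}

\begin{dfn}
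Let $\Om$ be unital. Consider triples $(M,D,\om)$ consisting of a module with connection and a form $\om\in T_{[1]}/\im d_H$. Two triples are \define{equivalent} if there are a module with connection $(N,D)$ and an isomorphism $\varphi:M_0\oplus N\to M_1\oplus N$ with
\[
\KCS\big(D_0\oplus D,\varphi^*(D_1\oplus D)\big)=\om_0-\om_1 .
\]
By Lemma~\ref{lem:kcs}, this is an equivalence relation and the classes form a monoid under direct sum. The monoid is cancellative, since the relation allows stabilization. Its Grothendieck group is $\hK_0(\Om)$.

For arbitrary $\Om$, we let $\hK_0(\Om)$ be the kernel of the rank map $\hK_0(\Om^+)\to K_0(\K)$.
\end{dfn}

The two definitions agree for unital $\Om$. Indeed, then $\Om^+\cong\Om\times W$ and $W_1=0$, so a module with connection over $A^+$ is one over $A$ together with a vector space. For a unital DGA we have recovered the definition of \cite{PPRS}. As there, we put
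\[
I[M,D,\om]=[M],\qquad R[M,D,\om]=\ch(D)+d_H\om,\qquad a(\om)=[0,0,\om].
\]

\begin{dfn}
For $n\ge0$, the $n^{\text{th}}$ \define{noncommutative twisted differential $K$-group} is
\[
\hK_n(\Om)=\{z\in\hK_0(L^n\Om): I(z)\in KV_n(A)\}.
\]
\end{dfn}

These groups are functorial in $\Om$. They come with maps $I$ to $KV_n(A)$, $R$ to the $d_H$-closed elements of $T_{[n]}$, and $a$ from $T_{[n+1]}/\im d_H$, and $R\circ a=d_H$. The map $I$ is onto because connections exist. By Lemma~\ref{lem:kcs}, the rule $I(z)\mapsto[R(z)]$ defines a homomorphism $\ch:KV_n(A)\to H^{\tw}_{[n]}$.

\begin{cns}\label{cns:g}
Let $g\in GL_N(A)$, and use the notation \eqref{eq:clutch}. Over $A^+[t]$, the matrix $\tilde g$ identifies the image of $e_N$ with that of $p_g$. It pulls the connection $p_g\na$ back to $\na+e_N\tilde g^{-1}(\na\tilde g)e_N$. The matrix
\[
\alpha=t\,g^{-1}\na g-e_N\tilde g^{-1}(\na\tilde g)e_N
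\]
has entries in $\Om\otimes\La$ that restrict to zero at $t=0$ and $t=1$. They therefore lie in $L\Om$, and $D_g=p_g\na+\tilde g\alpha\tilde g^{-1}$ is a connection relative to $(L\Om)^+$. Define
\[
\cl g=[e_N,\na,0]-[p_g,D_g,0]\in\hK_1(\Om).
\]
Over $\Om^+\otimes\La$, the connection $D_g$ is isomorphic to $\na+t\,g^{-1}\na g$. In an even form, moving $dt$ from the left to the right costs a sign, so $\ch(D_g)=-\cs(g)$. The trivial connection has Chern form zero, since $\tr$ vanishes on $W$. Hence
\[
I\cl g=[g],\qquad R\cl g=\cs(g),\qquad \cl{g\oplus g'}=\cl g+\cl{g'},\qquad\cl1=0 .
\]
We write $\hK_1^\circ(\Om)$ for the subgroup generated by the classes $\cl g$ and by those $a(\om)$ for which the degree zero component $\om_0\in T_0$ vanishes.
\end{cns}

\begin{prp}\label{prp:exact}
For every $n\ge0$ there is a natural exact sequence
\[
KV_{n+1}(A)\xrightarrow{\ch}T_{[n+1]}/\im d_H\xrightarrow{a}\hK_n(\Om)\xrightarrow{I}KV_n(A)\to0 .
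\]
\end{prp}

\begin{proof}
Replacing $\Om$ by $L^n\Om$, we may assume $n=0$. We have seen that $I$ is onto. The relation $[M,D_1,0]-[M,D_0,0]=a(\KCS(D_0,D_1))$ shows that $\ker I=\im a$.

By cancellation, $a(\om)=0$ if and only if $\om=\KCS(D,\varphi^*D)$ for an automorphism $\varphi$ of some $A^+$-module with connection $D$. By Lemma~\ref{lem:kcs}, this expression is independent of $D$ and is additive for both direct sums and composites of automorphisms. We may therefore take the module free and $D=\na$. Scalar matrices preserve $\na$, so we may also take $\varphi=g\in GL_N(A)$. Thus $\ker a$ consists of the classes of the forms $\cs(g)=R\cl g$. These make up $\ch(KV_1(A))$.
\end{proof}

Since $KV_1(A[t])=KV_1(A)$, the argument for \eqref{eq:htpy} now gives
\begin{equation}\label{eq:alghtpy}
z(1)-z(0)=a\big(\kappa R(z)\big)\qquad\text{for }z\in\hK_1(\La\otimes\Om).
\end{equation}

\subsection{The twisted DGA of a twist}

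\begin{dfn}
Let $(X,\tau)\in\cC$. Let $\cJ=\cN^2\subseteq\cB$ be the ideal of finite sums of products of two elements of $\cN$. Define
\[
\cE(X,\tau)=\{(b,b')\in\cB\times\cB: b-b'\in\cJ\}.
\]
This is a unital twisted DGA with derivation $(\na,\na)$ and element $(\si,\si)$. It is functorial in $(X,\tau)$.
\end{dfn}

The ideal $\cJ\times0$ and the diagonal give a decomposition $\cE=\cJ\rtimes\cB$. We equip $\cJ$ and $\cN$ with the trace $\Tr$.

The group $PU$ acts on the unitary isomorphisms $\sH\otimes\ell^2\to\sH$ by $U\mapsto gU(g^{-1}\otimes1)$. This space is contractible by Kuiper's theorem \cite{Ku}, so the associated bundle has a smooth section $U$. For $b\in\cB$ and a bounded operator $k$ on $\ell^2$, put $b\boxtimes k=U(b\otimes k)U^*$. Let $\varepsilon$ be the projection onto the first basis vector $\xi_0$ of $\ell^2$, and let $S$ be the unilateral shift. The isometries $v_0=U(\,\cdot\otimes\xi_0)$ and $v_1=1\boxtimes S$ lie in $\cB_0$, have orthogonal ranges, and satisfy
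\begin{equation}\label{eq:swindle}
b\boxtimes\varepsilon=v_0bv_0^*,\qquad b\boxtimes1=v_0bv_0^*+v_1(b\boxtimes1)v_1^* .
\end{equation}

We first compute the abelianization of $\cE$. Over a point, $\cJ$ is the Schatten ideal of exponent $1/2$, and the required statement is due to Anderson \cite{An}. It fails for $\fS_1$ (see \cite{DFWW}), which is why we use $\cN^2$ and not $\cN$. We need a version with parameters and with a bounded number of commutators.

\begin{lem}\label{lem:comm}
Let $Q_0$ be a rank one projection, and let $x,y$ be smooth $\fS_1$-valued functions on a torus $\T^m$. Then
\[
xy=\Tr(xy)\,Q_0+\sum_{i=1}^4[b_i,x_iy_i],
\]
where the $b_i$ are smooth functions with values in the bounded operators and the $x_i,y_i$ are smooth $\fS_1$-valued functions.
\end{lem}

\begin{proof}
We first factor $xy$ through a constant operator. Multiplying the Fourier series of $x$ and $y$ gives $xy=\sum_{j\in\Z^{2m}}f_jk_j$. Here $f_j$ is a character and $k_j$ is a product of two Fourier coefficients. H\"older's inequality gives $\Tr|kk'|^{1/2}\le(\|k\|_1\|k'\|_1)^{1/2}$, so the numbers $\delta_j=\Tr|k_j|^{1/2}$ decrease rapidly. Omit the terms with $\delta_j=0$, and choose isometries $V_j$ of $\sH$ with orthogonal ranges. Then
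\[
xy=\Big(\sum_j\delta_j^{1/2}V_j^*\Big)\,k\,\Big(\sum_j\delta_j^{1/2}f_jV_j\Big),\qquad k=\sum_j\delta_j^{-1}V_jk_jV_j^* .
\]
The outer factors are smooth in operator norm, and $\Tr|k|^{1/2}=\sum_j\delta_j^{1/2}<\infty$.

Choose an orthonormal basis $\eta_1,\eta_2,\dots$ of $\sH$ with $Q_0\eta_1=\eta_1$. Let $Q_l$ be the projection onto the span of the $\eta_i$ with $2^l\le i<2^{l+1}$. Let $\mu_l$ be the $2^l$-th singular value of $k$, and put
\[
h_n=\sum_{l\ge0}\mu_{l+n}Q_l .
\]
Cauchy condensation gives $\Tr h_0^{1/2}<\infty$, and clearly $\Tr h_n^{1/2}\le2^{-n}\Tr h_0^{1/2}$. The singular values of $h_0$ dominate those of $k$, so $k$ factors through $h_0$. Thus there are smooth bounded $\beta,\beta'$ with
\[
xy=\beta h_0\beta'=[\beta,h_0\beta']+h_0b,\qquad b=\beta'\beta .
\]

Define isometries $s_0\eta_i=\eta_{2i}$ and $s_1\eta_i=\eta_{2i+1}$, and put $\phi(c)=s_0^*cs_0+s_1^*cs_1$. Then $s_0s_0^*+s_1s_1^*=1-Q_0$ and $s_i^*h_n=h_{n+1}s_i^*$. In particular $\phi^n(h_0b)=h_n\phi^n(b)$. The diagonal operator $h=\sum_n3^nh_n$ satisfies
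\[
\Tr h^{1/2}\le\sum_n(\sqrt3/2)^n\Tr h_0^{1/2}<\infty ,
\]
and $h_n=hq_n$ with $\|q_n\|\le3^{-n}$. Since $\|\phi^n\|\le2^n$, the series $b'=\sum_nq_n\phi^n(b)$ converges in operator norm together with all its derivatives.

The function $z=hb'=\sum_n\phi^n(h_0b)$ satisfies $z-\phi(z)=h_0b$. Therefore
\[
h_0b=[s_0,s_0^*z]+[s_1,s_1^*z]+[Q_0,Q_0z]+Q_0zQ_0 .
\]
Taking traces shows that $Q_0zQ_0=\Tr(xy)Q_0$. Finally, $h_0^{1/2}$ and $h^{1/2}$ are of trace class, so the second entry of each of the four commutators has the required form.
\end{proof}

\begin{prp}\label{prp:ab}
The map $(b,b')\mapsto\Tr(b-b')$ induces an isomorphism $\cE(X,\tau)_{\ab}\cong\Om^\bullet_{\dR}(X)$, compatible with $d$ and $H$.
\end{prp}

\begin{proof}
We have $\cE_{\ab}=\cJ/[\cB,\cJ]\oplus\cB_{\ab}$. By \eqref{eq:swindle}, $b\boxtimes1\equiv b+b\boxtimes1$ modulo commutators, so $\cB_{\ab}=0$.

A fine triangulation gives a cover of $X$ by open sets $X_0,\dots,X_m$, where $m=\dim X$, of the following kind. Each $X_i$ is a locally finite disjoint union of relatively compact open subsets of charts over which $P$ is trivial. Fix these trivializations, and choose smooth $\chi_i$ supported in $X_i$ with $\sum\chi_i^2=1$. Let $Q^{(i)}$ be the section over $X_i$ given by $Q_0$. Then $q=\sum_i(\chi_iQ^{(i)})^2\in\cJ_0$ has trace $1$, so $\Tr:\cJ\to\Om^\bullet_{\dR}(X)$ is onto.

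Let $x,y\in\cN$. On each piece of $X_i$, the coefficients of $\chi_ix$ and $\chi_iy$ in the coordinates are compactly supported, so we may view them as functions on a torus. Apply Lemma~\ref{lem:comm} to each pair of coefficients. Multiply all the resulting functions by a cutoff that is supported in the piece and equals $1$ on the part of the support of $\chi_i$ lying there. The number of commutators is bounded in terms of $m$, so the expressions on the disjoint pieces assemble into a finite sum. This gives
\[
\chi_i^2xy\equiv\chi_i^2\Tr(xy)Q^{(i)}\pmod{[\cB,\cJ]} .
\]
Summing over $i$, we get $j\equiv\Tr(j)q$ for all $j\in\cJ$. Hence the kernel of $\Tr$ on $\cJ$ is $[\cB,\cJ]$. The compatibility holds because $\Tr\circ\na=d\circ\Tr$ and $H$ is scalar.
\end{proof}

Next we compare polynomial and smooth loops. Let $\cS=\{f\in C^\infty(\R/\Z):f(0)=0\}$. Fix a smooth map $\rho:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Substituting $\rho$ in each loop variable gives a homomorphism
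\[
\rho^*:L^n\cN(X,\tau)\to\cN(X\times\T^n,\tau)
\]
that commutes with $\na$ and $\si$. The trace of $L^n\cN$ equals $\int_{\T^n}\circ\Tr\circ\rho^*$. In degree zero, $\rho^*$ takes values in $\cN_0\ctsr\cS^{\ctsr n}$.

\begin{prp}\label{prp:loops}
For all $n\ge0$, the maps
\[
KV_n(\cE_0)\longleftarrow KV_n(\cJ_0)\longrightarrow KV_n(\cN_0)\xrightarrow{\ j_n\ }K^{-n}(X,\tau),\qquad j_n=\textstyle\int_{\T^n}\circ\,\rho^*,
\]
are isomorphisms.
\end{prp}

\begin{proof}
Let $C$ be a Fr\'echet algebra and $B=\cN_0\ctsr C$. The operation $\boxtimes$ defines a continuous homomorphism $B\ctsr\fS_1\to B$, natural in $C$. Its composite with $b\mapsto b\otimes\varepsilon$ is $b\mapsto v_0bv_0^*$. By Theorem~\ref{thm:quoted}(2), the groups $KH_*(B)$ and $K_*^{\inf}(B[t_1,\dots,t_m])$ are natural retracts of the same groups for $B\ctsr\fS_1$. By Theorem~\ref{thm:quoted}(4), $B$ is $K^{\inf}_*$-regular and $KH_*(\cN_0\ctsr C)$ is invariant under smooth homotopies in $C$.

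In particular $\cN_0$ and $\cJ_0=\cN_0^2$ are $K^{\inf}_*$-regular. Their quotient has square zero, so the middle map is an isomorphism by \eqref{eq:regular}.

By \eqref{eq:swindle}, the endomorphism $\theta$ of $K_0(L^n\cB_0)$ induced by $b\mapsto b\boxtimes1$ satisfies $\theta=\mathrm{id}+\theta$. Hence $K_0(L^n\cB_0)=0$, and split exactness gives $K_0(L^n\cJ_0)\cong K_0(L^n\cE_0)$. Since $KV_n(\cJ_0)$ is all of $K_0(L^n\cJ_0)$, the left map is an isomorphism.

For the right map, put $\mathcal P=\{f\in C^\infty[0,1]:f(0)=0\}$ and $\cS'=\{f\in\mathcal P:f(1)=0\}$. Consider the map of extensions
\[
\xymatrix@R=1.5em{LB\ar[r]\ar[d]&tB[t]\ar[r]\ar[d]&B\ar@{=}[d]\\ B\ctsr\cS'\ar[r]&B\ctsr\mathcal P\ar[r]&B.}
\]
The homotopy $f(t)\mapsto f(st)$ shows that both middle terms have zero $KH$-groups. So $LB\to B\ctsr\cS'$ is a $KH$-equivalence. Substitution of $(1-s)t+s\rho(t)$ preserves both $\cS$ and $\cS'$. Hence $\rho^*:\cS'\to\cS$ is a smooth homotopy inverse of the inclusion, and $\rho^*:LB\to B\ctsr\cS$ is a $KH$-equivalence.

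The functor $L$ preserves $KH$-equivalences. By induction, $L^n\cN_0\to\cN_0\ctsr\cS^{\ctsr n}$ is a $KH$-equivalence. Both algebras are $K^{\inf}_*$-regular, so
\[
\rho^*:KV_n(\cN_0)=K_0(L^n\cN_0)\xrightarrow{\ \cong\ }K_0(\cN_0\ctsr\cS^{\ctsr n}).
\]
By split exactness and Lemma~\ref{lem:K0}, the target is the group of classes in $K^0(X\times\T^n,\tau)$ that vanish on each $X\times\{t_i=0\}$. Integration maps this group isomorphically onto $K^{-n}(X,\tau)$.
\end{proof}

\subsection{Cycle maps}

Let $(M,D)$ be a module with connection over $\cN(X,\tau)^+$. Corollary~\ref{cor:gamma} attaches to it a class $\gamma(M,D)\in\hK^0(X,\tau)$. This class is natural, additive, and invariant under isomorphism. It satisfies $R\gamma(M,D)=\ch(D)$, and $I\gamma(M,D)$ is the reduced class of $M$. Applying \eqref{eq:htpy} to the straight path of connections gives
\begin{equation}\label{eq:gamma}
\gamma(M,D_1)-\gamma(M,D_0)=a\big(\KCS(D_0,D_1)\big).
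\end{equation}

\begin{dfn}
The \define{cycle map} $c_n:\hK_n(\cN(X,\tau))\to\hK^{-n}(X,\tau)$ is induced by the following assignment on triples over $(L^n\cN)^+$:
\[
(M,D,\om)\longmapsto\int_{\T^n}\gamma(\rho^*M,\rho^*D)+a(\om).
\]
\end{dfn}

The trace of $L^n\cN$ is $\int_{\T^n}\circ\Tr\circ\rho^*$, and integration commutes with $a$. So \eqref{eq:gamma} shows that the assignment respects equivalence of triples. By construction,
\begin{equation}\label{eq:compat}
c_n\circ a=a,\qquad R\circ c_n=R,\qquad I\circ c_n=j_n\circ I .
\end{equation}

\begin{thm}\label{thm:main}
Let $X$ be any manifold and $\tau$ any twist on $X$. Equip the unital twisted DGA $\cE(X,\tau)$ with its abelianization $\cE(X,\tau)_{\ab}\cong\Om^\bullet_{\dR}(X)$. For every $n\ge0$ the cycle map induces an isomorphism
\[
\hK_n\big(\cE(X,\tau)\big)\cong\hK^{-n}(X,\tau).
\]
It is natural in $(X,\tau)$ and compatible with $I$, $R$, and $a$.
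\end{thm}

\begin{proof}
Consider the natural maps
\[
\hK_n(\cE)\longleftarrow\hK_n(\cJ)\longrightarrow\hK_n(\cN)\xrightarrow{\ c_n\ }\hK^{-n}(X,\tau).
\]
The first two extend to maps between the exact sequences of Proposition~\ref{prp:exact}. The identities \eqref{eq:compat} in degree $n+1$ give $\bch\circ j_{n+1}=\ch$. So $c_n$ extends to a map from the sequence for $\cN$ to \eqref{eq:geomseq}. In all three cases the map on forms is an isomorphism by Proposition~\ref{prp:ab}, and the maps on the two outer $K$-groups are isomorphisms by Proposition~\ref{prp:loops}. The five lemma completes the proof.
\end{proof}

\subsection{Twists of finite rank}

Let $\tau$ be a twist of rank $r<\infty$. Then $\cB=\cB(X,\tau)$ lies on top of the Azumaya algebra $A=\cB_0$, and a partition of unity shows that $\Tr$ identifies $\cB_{\ab}$ with $\Om^\bullet_{\dR}(X)$. For $r=1$ and $\si=0$, $\cB$ is the de~Rham DGA on top of $C^\infty(X)$.

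Tensoring $\sH$ with $\ell^2$ gives a twist $\tau_\infty$ of infinite rank, and the groups of $(X,\tau)$ are by definition those of $(X,\tau_\infty)$. The map $b\mapsto b\otimes\varepsilon$ is a morphism $\cB\to\cN(X,\tau_\infty)$ preserving $\Tr$. We keep the names $c_n$ and $j_n$ for the resulting maps on $\hK_n(\cB)$ and $KV_n(A)$.

The next lemma adapts an argument of Milnor \cite[Section 7]{Mi} to Azumaya algebras. Determinants are taken fibrewise.

\begin{lem}\label{lem:poly}
Let $X$ be compact, and let $g_s$, $0\le s\le1$, be a smooth path in $GL_N(A)$ with $g_0=1$ and $\int_0^1\Tr(g_s^{-1}\dot g_s)\,ds=0$. Then the path is smoothly homotopic, relative to its endpoints, to an element of $GL_N(A[s])$.
\end{lem}

\begin{proof}
The function $\ell_s=\int_0^s\Tr(g^{-1}\dot g)$ vanishes at $s=0$ and $s=1$. So the path is homotopic to $e^{-\ell_s/Nr}g_s$, and we may assume $\det g_s=1$.

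Trace-free complex matrices are spanned by matrices of square zero. Using cutoffs, choose $\nu_1,\dots,\nu_m\in M_N(A)$ with $\nu_i^2=0$ that span the trace-free matrices in every fibre. The map
\[
\Phi(z)=(1+z_1\nu_1)\cdots(1+z_m\nu_m)
\]
goes from $X\times\C^m$ to the bundle of determinant one matrices, and it is a fibrewise submersion at $z=0$. Restrict it to a subbundle complementary to the kernel of its derivative. The restriction has a smooth inverse on a neighbourhood of the identity section.

For large $k$, each factor in
\[
g_s=\prod_{j=1}^k g_{(j-1)s/k}^{-1}\,g_{js/k}
\]
lies in that neighbourhood. Hence $g_s=\prod_j\Phi(z_j(s))$ for smooth paths $z_j$ in $C^\infty(X)^m$ with $z_j(0)=0$. Deform $z_j(s)$ linearly to $s\,z_j(1)$. The resulting path is polynomial in $s$, and so is its inverse.
\end{proof}

\begin{thm}\label{thm:finite}
Let $X$ be compact and nonempty, and let $\tau$ be a twist of finite rank.
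\begin{enumerate}
\item The map $c_0:\hK_0(\cB)\to\hK^0(X,\tau)$ is an isomorphism.
\item We have $\hK_1(\cB)\cong\hK_1^\circ(\cB)\oplus C^\infty(X)$, and $c_1:\hK_1^\circ(\cB)\to\hK^{-1}(X,\tau)$ is an isomorphism.
\item The map $c_n:\hK_n(\cB)\to\hK^{-n}(X,\tau)$ is not surjective for even $n\ge2$, and it is not injective for odd $n$.
\end{enumerate}
\end{thm}

For $r=1$ and $\si=0$, part (1) is the comparison theorem of \cite{PPRS}, stated for the Hopkins--Singer model.

\begin{proof}
(1) The algebra $A$ is dense and holomorphically closed in its $C^*$-completion, whose stabilization defines $K^*(X,\tau)$. So $j_0$ is bijective, and $K^{-1}(X,\tau)$ is the group of smooth homotopy classes in $GL(A)$. Formula \eqref{eq:clutch} is the usual suspension isomorphism, so $j_1[g]$ is the homotopy class of $g$, up to a universal sign. In particular $j_1$ is onto, and the five lemma gives (1).

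(2) For a smooth path $g_\bullet$ in $GL_N(A)$, put $\Xi(g_\bullet)=\kappa\cs(g_\bullet)\in\Om_{[0]}(X)/\im d_H$. This class is additive under concatenation. By Stokes' theorem it is invariant under homotopies relative to the endpoints. Exact even forms have no component of degree zero, and
\begin{equation}\label{eq:Xi0}
\Xi(g_\bullet)_0=\int_0^1\Tr(g_s^{-1}\dot g_s)\,ds .
\end{equation}
This integral vanishes for $g_\bullet\in GL_N(A[s])$, because an invertible complex polynomial, such as the determinant at a point, is constant. Formulas \eqref{eq:htpy} and \eqref{eq:alghtpy} give
\begin{align}
c_1\cl{g_1}-c_1\cl{g_0}&=a(\Xi(g_\bullet))&&\text{for smooth paths},\label{eq:smoothpath}\\
\cl{g_1}-\cl{g_0}&=a(\Xi(g_\bullet))&&\text{for }g_\bullet\in GL_N(A[s]).\label{eq:polypath}
\end{align}

\emph{Splitting.} Every element of $\hK_1(\cB)$ has the form $\cl g+a(\om)$. We claim that $\om_0$ depends only on the element. If $\cl g+a(\om)=\cl{g'}+a(\om')$, then $g$ and $g'$ are stably joined by a polynomial path $g_\bullet$. By \eqref{eq:polypath}, the form $\om-\om'-\Xi(g_\bullet)$ lies in $\ker a=\ch(KV_2(A))$. For $h\in GL(LA)$, the degree zero component of $\ch[h]$ is $\int_0^1\Tr(h^{-1}\dot h)\,dt=0$. Hence $\om_0=\om_0'$.

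Thus $\cl g+a(\om)\mapsto\om_0$ is a homomorphism to $C^\infty(X)$. It is split by $a$, and its kernel is $\hK_1^\circ(\cB)$.

\emph{Surjectivity.} Since $j_1$ is onto, it suffices to reach $a(f)$ for $f\in C^\infty(X)$. Apply \eqref{eq:smoothpath} to the path $g_s=e^{sf/r}$ in $GL_1(A)$. By \eqref{eq:Xi0} we get $c_1\cl{g_1}=a(f+\eta)$ with $\eta_0=0$, as needed.

\emph{Injectivity.} Let $z=\cl g+a(\om)$ with $\om_0=0$ and $c_1(z)=0$. Then $j_1[g]=0$, so after stabilization there is a smooth path $g_\bullet$ from $1$ to $g$. By \eqref{eq:smoothpath} and \eqref{eq:geomseq},
\[
\Xi(g_\bullet)+\om\in\bch\big(K^{-2}(X,\tau)\big).
\]
Every class in $K^{-2}(X,\tau)$ is $I(\int c_1\cl h)$ for a smooth based loop $h$, viewed as an invertible matrix over $X\times S^1$. Applying $R$ shows that the Chern character of this class is $\Xi(h)$. After concatenating $g_\bullet$ with a suitable loop, we may therefore assume $\Xi(g_\bullet)=-\om$.

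In particular the integral \eqref{eq:Xi0} vanishes. By Lemma~\ref{lem:poly} we may take $g_\bullet$ to be polynomial. Then \eqref{eq:polypath} gives $\cl g=-a(\om)$, so $z=0$.

(3) Let $m\ge2$ be even and $x\in X$. The group $KV_m(M_r(\C))\cong K_m(\C)$ is divisible by Suslin's theorem \cite{Su}, so it maps to zero in $K^{-m}(\{x\})\cong\Z$. Hence every class in the image of $j_m$ vanishes at $x$. On the other hand, the unit of $A$ has rank $r$ at $x$. By Bott periodicity, some $y\in K^{-m}(X,\tau)$ does not vanish at $x$. So $j_m$ is not onto, and neither is $c_m$.

Moreover, $\bch(y)$ is nonzero at $x$ by Proposition~\ref{prp:unique}, so it does not lie in $\ch(KV_m(A))$. Therefore $a(\bch\,y)$ is a nonzero element of $\hK_{m-1}(\cB)$. By \eqref{eq:geomseq} it is killed by $c_{m-1}$.
\end{proof}

\subsection{Hexagon diagram}

Let $\Om$ be any twisted DGA with trace. Following the notation of \cite{PPRS}, put $MK_n(\Om)=\ker R$. Let $Z_n^{\ch}\subseteq T_{[n]}$ be the group of $d_H$-closed forms whose class lies in $\ch(KV_n(A))$.

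\begin{cor}
For every $n\ge0$ the diagram
\[
\xymatrix@C=0.9em@R=1.8em{
&MK_n(\Om)\ar[rr]^{I}\ar[dr]&&KV_n(A)\ar[dr]^{\ch}&\\
H^{\tw}_{[n+1]}\ar[ur]^{a}\ar[dr]&&\hK_n(\Om)\ar[ur]^{I}\ar[dr]^{R}&&H^{\tw}_{[n]}\\
&T_{[n+1]}/Z^{\ch}_{n+1}\ar[rr]^{d_H}\ar[ur]^{a}&&Z^{\ch}_n\ar[ur]&}
\]
commutes. Its diagonals are short exact, and its upper and lower rows are exact. For $\Om=\cE(X,\tau)$ it is naturally isomorphic to the hexagon of $\hK^{-n}(X,\tau)$.
\end{cor}

\begin{proof}
Commutativity and the exactness of the lower row follow from the definitions. The rising diagonal is Proposition~\ref{prp:exact}. Let $y\in KV_n(A)$. Adding elements $a(\om)$ to a lift of $y$ makes its curvature equal to any prescribed representative of $\ch(y)$. This shows that $R$ maps onto $Z_n^{\ch}$ and that the upper row is exact at $KV_n(A)$. An element killed by both $I$ and $R$ is $a(\om)$ with $d_H\om=0$, which is exactness at $MK_n(\Om)$. The last assertion follows from Theorem~\ref{thm:main}.
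\end{proof}

\appendix
\section{Uniqueness of the twisted Chern character}\label{sec:app}

This appendix constructs $\bch$ and $\gamma$. It uses Section~\ref{sec:kcs} but nothing from Section~\ref{sec:main}. The passage from bundles with connection to connective $K$-theory follows \cite[Section 6]{BNV}.

For $(X,\tau)\in\cC$, take the groupoid of modules with connection over $\cN(X,\tau)^+$ and group-complete it with respect to direct sum. Let $\bV(X,\tau)$ be the fibre of the split map from this spectrum to the algebraic $K$-theory spectrum of $\C$. Forgetting the connection and passing to topological $K$-theory gives a map $I:\bV\to\bK$ of presheaves of spectra. The Chern form is additive and invariant under isomorphism, so it gives a map $R:\bV\to Z^0$.

\begin{prp}\label{prp:unique}
Let $F$ be $\bV$ or $\bK$. Evaluation on a rank one projection over a point is an equivalence of spectra
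\[
\Map(F,\DR)\to\DR(\mathrm{pt}).
\]
In particular $\pi_0\Map(F,\DR)=\C$ and $\pi_1\Map(F,\DR)=0$. The map $\bch:\bK\to\DR$ corresponding to $1$ induces an equivalence $\bK(\mathrm{pt})\otimes\C\simeq\DR(\mathrm{pt})$.
\end{prp}

\begin{proof}
Let $\cD\subseteq\cC$ be the full subcategory on the pairs with $X=\R^m$ for some $m$. Since $\DR$ is a sheaf, it is the right Kan extension of its restriction to $\cD$. So we may compute maps into it on $\cD$.

Let $\Delta^\bullet$ be the cosimplicial manifold of affine simplices, and put $\mathsf SF(X,\tau)=|F(\Delta^\bullet\times X,\tau)|$. Each map $F\to F(\Delta^k\times-)$ is a homotopy equivalence with respect to the interval $\R$. Since $\DR$ is homotopy invariant, we get $\Map(\mathsf SF,\DR)\simeq\Map(F,\DR)$. Also $\mathsf S\bK\simeq\bK$.

\emph{Step 1: on $\cD$, the map $\mathsf S\bV\to\bK$ is the connective cover.} Let $X=\R^m$ and trivialize $P$. By parallel transport along rays, every module over $\cN_0(\Delta^k\times X)^+$ is extended from a module $M$ over $\fS_1^+$, which is unique up to isomorphism. The connections on the extension of $M$ form an affine space over a simplicial module over the simplicial ring $C^\infty(\Delta^\bullet)$. This ring has $\pi_0=0$, so the simplicial set of connections is contractible. Hence the simplicial groupoid of modules with connection has realization $\coprod_MB\Aut(M)$. Here the trace-class part of an automorphism has its norm topology and the scalar part is discrete.

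Realization commutes with group completion. By the group completion theorem, the identity component of the group completion is the plus construction on $B\big(GL(\fS_1)\rtimes GL(\C)^\delta\big)$. The latter space is the pullback of the fibration $BGL(\fS_1^+)\to BGL(\C)$ of topological classifying spaces along $BGL(\C)^\delta\to BGL(\C)$. This last map factors through the plus construction, and acyclic maps are stable under base change. So the fibre over $(BGL(\C)^\delta)^+$ is still $BGL(\fS_1)$. We conclude that
\[
\Om^\infty\mathsf S\bV(X,\tau)\simeq K_0(\fS_1)\times BGL(\fS_1),
\]
and that $I$ is the usual equivalence of this space with $\Z\times BU$.

\emph{Step 2: reduction to modules.} The presheaves $\bK$ and $\DR$ send every morphism of $\cD$ to an equivalence. By Step 1, so does $\mathsf S\bV$. All three are therefore local systems on the classifying space $|\cD|$.

The space $|\cD|$ is the realization of the simplicial groupoid of twists on $\Delta^\bullet$. After choosing a continuous linear splitting of $\mathfrak u\to\mathfrak{pu}$, the connections and lifts $\si$ on the trivial bundle form the simplicial set $\Om^1(\Delta^\bullet;\mathfrak{pu})\times\Om^2(\Delta^\bullet;i\R)$. It is contractible, as in Step 1. Hence $|\cD|\simeq BPU\simeq K(\Z,3)$.

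Local systems of complex chain complexes on this space are modules over $\Gamma=C_*(PU;\C)$. The homology of $\Gamma$ is a polynomial algebra $\C[b]$ on a class of degree two. We obtain
\[
\Map(\bV,\DR)\simeq\Map_\Gamma\big(ku\otimes\C,\DR(\mathrm{pt})\big),\qquad
\Map(\bK,\DR)\simeq\Map_\Gamma\big(KU\otimes\C,\DR(\mathrm{pt})\big).
\]

\emph{Step 3: the action of $b$.} Take a twist on $S^3$ with nonzero Dixmier--Douady class. Its twisted de~Rham cohomology vanishes, and its twisted $K$-groups are finite \cite{Ro,BN}. In the Wang sequence for the sections over $S^3$ of either local system, the connecting map is a scalar multiple of $b$. Hence $b$ acts invertibly on the homotopy groups of $\DR(\mathrm{pt})$ and of $KU\otimes\C$.

It follows that the class of a rank one projection gives equivalences $\Gamma\simeq ku\otimes\C$ and $\Gamma[b^{-1}]\simeq KU\otimes\C$. Since $b$ acts invertibly on $\DR(\mathrm{pt})$, both mapping spectra in Step 2 are $\DR(\mathrm{pt})$. Finally, $1$ gives an equivalence $\Gamma[b^{-1}]\simeq\DR(\mathrm{pt})$, which proves the last assertion.
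\end{proof}

\begin{cor}\label{cor:gamma}
There is a natural homomorphism $\gamma:\pi_0\bV(X,\tau)\to\hK^0(X,\tau)$ compatible with $I$ and $R$.
\end{cor}

\begin{proof}
The maps $\bch\circ I$ and $R$ from $\bV$ to $\DR$ both send a rank one projection over a point to $1$. By Proposition~\ref{prp:unique} there is a homotopy between them, unique up to homotopy. It defines a map from $\bV$ to the homotopy pullback $\bK\times_{\DR}Z^0$. Apply $\pi_0$.
\end{proof}

For a module $M$ with connection $D$ and with $\dim(M\otimes_{\cN_0^+}\C)=k$, we write $\gamma(M,D)$ for the image of $[M,D]-k[\cN_0^+,\na]$. Its curvature is $\ch(D)$, because the trivial connection on $\cN_0^+$ has Chern form zero.

\begin{thebibliography}{HMSV}

\bibitem[An]{An} J.~H. Anderson, \emph{Commutators in ideals of trace class operators II}, Indiana Univ. Math. J. \textbf{35} (1986), 373--378.

\bibitem[AS]{AS} M.~Atiyah and G.~Segal, \emph{Twisted $K$-theory}, Ukr. Math. Bull. \textbf{1} (2004), 291--334.

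\bibitem[BN]{BN} U.~Bunke and T.~Nikolaus, \emph{Twisted differential cohomology}, Algebr. Geom. Topol. \textbf{19} (2019); arXiv:1406.3231.

\bibitem[BNV]{BNV} U.~Bunke, T.~Nikolaus, and M.~V\"olkl, \emph{Differential cohomology theories as sheaves of spectra}, J. Homotopy Relat. Struct. \textbf{11} (2016), 1--66.

\bibitem[CMW]{CMW} A.~L. Carey, J.~Mickelsson, and B.-L. Wang, \emph{Differential twisted $K$-theory and applications}, arXiv:0708.3114.

\bibitem[Co1]{Co} G.~Corti\~nas, \emph{Algebraic v.\ topological $K$-theory: a friendly match}, Lecture Notes in Math. \textbf{2008}, Springer, 2011; arXiv:0903.3983.

\bibitem[Co2]{Co2} G.~Corti\~nas, \emph{The obstruction to excision in $K$-theory and in cyclic homology}, Invent. Math. \textbf{164} (2006), 143--173.

\bibitem[CT]{CT} G.~Corti\~nas and A.~Thom, \emph{Comparison between algebraic and topological $K$-theory of locally convex algebras}, Adv. Math. \textbf{218} (2008), 266--307; arXiv:math/0607222.

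\bibitem[DFWW]{DFWW} K.~Dykema, T.~Figiel, G.~Weiss, and M.~Wodzicki, \emph{Commutator structure of operator ideals}, Adv. Math. \textbf{185} (2004), 1--79.

\bibitem[FL]{FL} D.~S. Freed and J.~Lott, \emph{An index theorem in differential $K$-theory}, Geom. Topol. \textbf{14} (2010), 903--966.

\bibitem[Go]{Go} A.~Gorokhovsky, \emph{Characters of cycles, equivariant characteristic classes and Fredholm modules}, Comm. Math. Phys. \textbf{208} (1999), 1--23.

\bibitem[GL]{GL} A.~Gorokhovsky and J.~Lott, \emph{A Hilbert bundle description of differential $K$-theory}, arXiv:1512.07185.

\bibitem[HL]{HL} F.~Han and Y.~Li, \emph{Differential models for the Anderson dual to twisted $\mathrm{Spin}^c$-bordism and a twisted anomaly map}, arXiv:2510.27286.

\bibitem[HMSV]{HMSV} P.~Hekmati, M.~K. Murray, V.~S. Schlegel, and R.~F. Vozzo, \emph{A geometric model for odd differential $K$-theory}, arXiv:1309.2834.

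\bibitem[HS]{HS} M.~J. Hopkins and I.~M. Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. \textbf{70} (2005), 329--452.

\bibitem[Ka]{Ka} M.~Karoubi, \emph{Homologie cyclique et $K$-th\'eorie}, Ast\'erisque \textbf{149} (1987).

\bibitem[KV]{KV} M.~Karoubi and O.~Villamayor, \emph{$K$-th\'eorie alg\'ebrique et $K$-th\'eorie topologique I}, Math. Scand. \textbf{28} (1971), 265--307.

\bibitem[Ku]{Ku} N.~H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology \textbf{3} (1965), 19--30.

\bibitem[MS]{MS} V.~Mathai and D.~Stevenson, \emph{On a generalized Connes--Hochschild--Kostant--Rosenberg theorem}, Adv. Math. \textbf{200} (2006), 303--335.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. \textbf{72}, Princeton University Press, 1971.

\bibitem[Pa]{Pa} B.~Park, \emph{Geometric models of twisted differential $K$-theory I}, arXiv:1602.02292.

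\bibitem[PPRS]{PPRS} B.~Park, A.~J. Parzygnat, C.~Redden, and A.~Stoffel, \emph{Noncommutative differential $K$-theory}, arXiv:2106.12073.

\bibitem[Ro]{Ro} J.~Rosenberg, \emph{Continuous-trace algebras from the bundle theoretic point of view}, J. Austral. Math. Soc. Ser. A \textbf{47} (1989), 368--381.

\bibitem[Su]{Su} A.~A. Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra \textbf{34} (1984), 301--318.

\bibitem[TWZ]{TWZ} T.~Tradler, S.~O. Wilson, and M.~Zeinalian, \emph{An elementary differential extension of odd $K$-theory}, J. K-Theory \textbf{12} (2013), 331--361.

\bibitem[We]{We} C.~A. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. \textbf{83} (1989), 461--488.

\end{thebibliography}
\end{document}
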